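\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, mathtools}
\usepackage[colorlinks, allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{es}{Exponential Sum Result}
\newtheorem{pr}{Probability Result}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand*\conj[1]{\overline{#1}}

\begin{document}
\title[Short proofs for random multiplicative exponential sums]{Short proofs of Hardy's bounds for exponential sums with random multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Rademacher or Steinhaus random multiplicative function. We give a short proof of Seth Hardy's theorem that
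\[ \max_{\theta \in [0,1]} \frac{1}{\sqrt N} \Bigl| \sum_{n \le N} f(n) \e(n\theta) \Bigr| \gg \sqrt{\log N} \]
with probability tending to one. The proof combines Parseval's identity with the variance of a single Riesz product, and needs neither Gaussian approximation nor exponential sums over primes. We also give a short proof of his upper bound for the Steinhaus sum over integers with a large prime factor. Both results come out slightly stronger than the originals.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A trigonometric polynomial whose $N$ consecutive coefficients are independent random signs typically has maximum of order $\sqrt{N \log N}$. This is a classical theorem of Salem and Zygmund~\cite{SZ}. Benatar, Nishry and Rodgers~\cite{BNR} took up the corresponding question for
\[ P_N(\theta) = \frac{1}{\sqrt N} \sum_{n \le N} f(n) \e(n\theta), \qquad \e(x) \coloneqq e^{2\pi i x}, \]
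where $f$ is multiplicative and its values at the primes are independent. In the \emph{Steinhaus} model, each $f(p)$ is uniform on the unit circle and $f$ is completely multiplicative. In the \emph{Rademacher} model, each $f(p)$ is uniform on $\{\pm 1\}$ and $f$ vanishes off the squarefree integers. We write $\rho$ for the density of the support of $f$, so $\rho = 1$ and $\rho = 6/\pi^2$ respectively.

It was shown in~\cite{BNR} that $\max_\theta |P_N(\theta)| \ge (\log N/\log\log N)^{1/6}$ with probability $1-o(1)$. Hardy~\cite[Theorem~1]{Hardy} raised this to $\frac{4}{29}\sqrt{\rho \log N}$ in both models. We prove his theorem in the following form.

\begin{theorem}\label{T:lb}
In both the Rademacher and the Steinhaus model, with probability $1 - O(N^{-1/16})$,
\[ \max_{\theta \in [0,1]} |P_N(\theta)| \ge \frac16 \sqrt{\rho \log N}. \]
\end{theorem}

Since $\frac16 > \frac{4}{29}$, this includes Hardy's explicit constants. Now let $P(n)$ be the largest prime factor of $n$. Hardy~\cite[Theorem~2]{Hardy} also proved the next statement for $y = N^{0.8}$, with $7/4$ in place of $3/2$.

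\begin{theorem}\label{T:ub}
Fix $\varepsilon > 0$, and let $y = y(N) > \sqrt N$. In the Steinhaus model, with probability $1 - O_\varepsilon\bigl((\log N)^{-2\varepsilon}\bigr)$,
\[ \max_{\theta \in [0,1]} \frac{1}{\sqrt N} \Bigl| \sum_{\substack{n \le N \\ P(n) \ge y}} f(n) \e(n\theta) \Bigr| \ll (\log N)^{3/2+\varepsilon}. \]
\end{theorem}

Remark~\ref{r:rad} gives a Rademacher version, with exponent $5/2+\varepsilon$.

Sharper results are now available in the Steinhaus model. Zhu and Zhang~\cite[Theorem~1.1]{ZZ} show that $\max_\theta |P_N(\theta)|^2 = \log N + O(\log\log N)$ almost surely. They also show that, for $y = N^{0.8}$, the maximum in Theorem~\ref{T:ub} is asymptotic in probability to $\sqrt{\log(5/4) \log N}$. They report independent work of Koide on the Steinhaus maximum, which we have not seen. We do not recover these asymptotics. In the Rademacher model, Hardy's is the only earlier proof of the lower bound that we know of.

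Our aim is simplicity. The lower bound in~\cite{Hardy} uses Vinogradov's estimate for exponential sums over primes, a hypercontractive moment inequality, a multivariate normal approximation theorem and a normal comparison theorem. The upper bound there uses the Brun--Titchmarsh inequality, Ramanujan sums and van der Corput's method, along with a dyadic decomposition and several cases. The method of~\cite{ZZ} embeds a martingale in Brownian motion and treats major arcs, minor arcs and smooth numbers separately. None of these tools appears below. About the primes we need only the elementary estimates of Chebyshev and Mertens.

\subsection{Heuristic discussion}
For a prime $p > \sqrt N$, the multiples of $p$ contribute
\begin{equation}\label{e:Ap}
A_p(\theta) \coloneqq \frac{f(p)}{\sqrt N} \sum_{m \le N/p} f(m) \e(mp\theta)
\end{equation}
to $P_N(\theta)$. Once $f$ is fixed on the small primes, these pieces are independent, and their sum should resemble a Gaussian process in $\theta$. This point of view, which Hardy adapted from Harper~\cite{Harper}, is also ours.

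Such a process reaches height $\gg \sqrt{\log N}$ if it has $N^c$ weakly correlated values of variance $\asymp 1$. Exhibiting the points at which this happens takes arithmetic work, but there is no need to exhibit them. Different $A_p$ have no frequency in common, so Parseval's identity shows that \emph{most} pairs of points are weakly correlated. An upper bound, on the other hand, requires control of the variance at \emph{every} point, and there rational approximation enters.

\subsection{Outline of the proof of Theorem~\ref{T:lb}}
We fix $f$ entirely and attach new random signs $\sigma_p$ to the pieces $A_p$ with $p > N^{2/3}$. This lets us treat the two models together. We then integrate the Riesz product
\[ \prod_p \bigl(1 + \lambda \sigma_p \Re A_p(\theta)\bigr), \qquad \lambda \asymp \sqrt{\log N}, \]
over a set $G$ of typical $\theta$. The integral has mean $|G|$ and small variance, so the product is very likely to be at least $1/2$ somewhere in $G$. Taking logarithms at that point proves the theorem.

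Applying the second moment method to an integral of exponential type goes back to~\cite{SZ}. Kashin and Tzafriri~\cite{KT} showed that orthogonality can replace trigonometric structure in lower bounds of this kind; see also~\cite{Gri}. Related second moment arguments for random multiplicative functions appear in~\cite{ZZ} and~\cite{BI}. As in~\cite{Harper, Hardy}, we simply discard the points at which the smooth integers make a large contribution.

\subsection{Outline of the proof of Theorem~\ref{T:ub}}
We keep Hardy's plan of bounding the conditional variance $\sum_p |A_p(\theta)|^2$ uniformly in $\theta = a/q + \beta$. We also keep his observation that a bound independent of $a$ makes a second moment estimate sufficient. Two changes shorten the work. First, as is customary with bilinear sums, we extend the sum over $p$ to all integers, so that only geometric series remain. Second, we find that the result is, up to a small error, the Fourier transform at $N\beta$ of a function $g_q$ that does not depend on $a$ or $\beta$. The $L^1$ norm of $g_q$ therefore controls all $a$ and $\beta$ at once.

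We use two standard facts. Here $\|\alpha\|$ is the distance from $\alpha$ to $\Z$.

\begin{es}\label{es}
Let $X \ge 0$. If $\alpha \notin \Z$, then $\bigl|\sum_{1 \le n \le X} \e(n\alpha)\bigr| \le 1/(2\|\alpha\|)$. If $|\alpha| \le 1/2$, then
\[ \sum_{1 \le n \le X} \e(n\alpha) = \int_0^X \e(x\alpha)\,dx + O(1). \]
\end{es}

\begin{proof}
We may assume that $X \in \Z$ and $\alpha \ne 0$. The sum is $(\e(X\alpha)-1)/(1-\e(-\alpha))$ and the integral is $(\e(X\alpha)-1)/(2\pi i\alpha)$. Now $|1-\e(-\alpha)| \ge 4\|\alpha\|$, and $(1-\e(-\alpha))^{-1} - (2\pi i \alpha)^{-1}$ is bounded for $0 < |\alpha| \le 1/2$.
\end{proof}

\begin{pr}[Hoeffding~{\cite[Theorem~2]{Hoe}}]\label{pr}
Let $\sigma_1, \dots, \sigma_k$ be independent and uniform on $\{\pm1\}$, and let $c_1, \dots, c_k$ be real numbers with $\sum_i c_i^2 \le U$. Then $\p\bigl(|\sum_i \sigma_i c_i| > u\sqrt U\bigr) \le 2e^{-u^2/2}$ for every $u > 0$.
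\end{pr}

Throughout, $N$ is a large integer, $L = \log N$, and $\tau$ is the divisor function. Implied constants without subscripts are absolute.

\section{Lower Bound}

\subsection{Introducing random signs}\label{s:signs}
Let $(\sigma_p)$ be independent uniform signs, independent of $f$. We write $\tilde\p$ and $\tilde\E$ for probability and expectation over these signs, with $f$ held fixed. Replacing $f(p)$ by $\sigma_p f(p)$ on any given set of primes $p > \sqrt N$ preserves the law of $f$. An integer $n \le N$ has at most one prime factor above $\sqrt N$, counted with multiplicity. So the replacement turns the corresponding $A_p$ into $\sigma_p A_p$ and leaves the other terms of $P_N$ unchanged.

For the rest of this section, $p$ runs over the primes in $(N^{2/3}, N]$. Put
\[ X_p = \Re A_p, \qquad B = \Re\Bigl(P_N - \sum_p A_p\Bigr). \]
The random function $B + \sum_p \sigma_p X_p$ has the same law as $\Re P_N$. Theorem~\ref{T:lb} therefore follows if we show, uniformly over all realisations of $f$, that
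\begin{equation}\label{e:goal}
\tilde\p \Bigl( \max_{\theta \in [0,1]} \Bigl( B(\theta) + \sum_p \sigma_p X_p(\theta) \Bigr) < \frac16\sqrt{\rho L} \Bigr) \ll N^{-1/16}.
\end{equation}

\subsection{Variances and covariances on average}
Fix $f$. The triangle inequality and Parseval's identity give
\begin{equation}\label{e:small}
|X_p(\theta)| \le N^{-1/6}, \qquad v_p \coloneqq \int_0^1 X_p^2 = \frac{1}{2N}\sum_{m \le N/p} |f(m)|^2 \le N^{-2/3}.
\end{equation}
Since $\sum_{m \le x} |f(m)|^2 = \rho x + O(\sqrt x)$, we have $v_p = \rho/(2p) + O(1/\sqrt{Np})$. The estimates of Mertens and Chebyshev give $\sum_p 1/p = \log\frac32 + o(1)$ and $\sum_p 1/\sqrt p \ll \sqrt N/L$; see~\cite[Chapter~2]{MV}. Hence
\begin{equation}\label{e:v}
v \coloneqq \sum_p v_p = \frac{\rho}{2}\log\frac32 + o(1).
\end{equation}
This number does not depend on the realisation of $f$, and $1 \ll v \le 1$. The covariance and variance of $\sum_p \sigma_p X_p$ are
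\[ K(\theta,\phi) = \sum_p X_p(\theta)X_p(\phi), \qquad V(\theta) = \sum_p X_p(\theta)^2. \]

\begin{lemma}\label{l:parseval}
For every realisation of $f$,
\[ \int_0^1 B^2 \le 1, \qquad \int_0^1\!\!\int_0^1 K^2 \le N^{-2/3}, \qquad \int_0^1 (V-v)^2 \le N^{-1/3}. \]
\end{lemma}

\begin{proof}
The first bound is immediate from Parseval's identity. Every frequency of $X_p$, and every frequency of $X_p^2 - v_p$, is a nonzero multiple of $p$ of absolute value at most $2N$. Two distinct primes in our range have product greater than $N^{4/3} > 2N$, so they share no such multiple. Thus the functions $X_p$ are pairwise orthogonal, and so are the functions $X_p^2 - v_p$. By~\eqref{e:small},
\[ \int_0^1\!\!\int_0^1 K^2 = \sum_p v_p^2 \le N^{-2/3}v \]
and
\[ \int_0^1 (V-v)^2 = \sum_p \int_0^1 (X_p^2 - v_p)^2 \le \sum_p \int_0^1 X_p^4 \le N^{-1/3} v. \qedhere \]
\end{proof}

\subsection{The Riesz product}

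\begin{proof}[Proof of Theorem~\ref{T:lb}]
By Lemma~\ref{l:parseval} and Chebyshev's inequality, the closed set
\[ G = \bigl\{ \theta \in [0,1] : |B(\theta)| \le 2, \ |V(\theta) - v| \le 2N^{-1/6} \bigr\} \]
has measure $|G| \ge 1/2$. It does not depend on the signs. Define $\lambda > 0$ by $\lambda^2 v = \frac35 L$, so that $\lambda \asymp \sqrt L$ and $\lambda|X_p| \le 1/2$, and put
\[ Z = \int_G \prod_p \bigl(1 + \lambda\sigma_p X_p(\theta)\bigr)\,d\theta. \]
By independence, $\tilde\E Z = |G|$ and
\[ \tilde\E Z^2 = \int_G\int_G \prod_p \bigl(1 + \lambda^2 X_p(\theta)X_p(\phi)\bigr)\,d\theta\,d\phi \le \int_G\int_G e^{\lambda^2 K(\theta,\phi)}\,d\theta\,d\phi. \]
On $G \times G$, Cauchy--Schwarz gives $|K| \le v + 2N^{-1/6}$, so $e^{\lambda^2|K|} \ll N^{3/5}$ there. Using $e^x - 1 \le |x| + x^2e^{|x|}$ and Lemma~\ref{l:parseval}, we obtain
\begin{align*}
\tilde\E\bigl(Z - |G|\bigr)^2 &\ll L \int_0^1\!\!\int_0^1 |K| + L^2N^{3/5}\int_0^1\!\!\int_0^1 K^2 \\
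&\le LN^{-1/3} + L^2N^{-1/15} \ll N^{-1/16}.
\end{align*}
By Chebyshev's inequality, $Z \ge |G|/2$ with $\tilde\p$-probability $1 - O(N^{-1/16})$.

When this happens, the product is at least $1/2$ at some $\theta \in G$. Take logarithms, using $\log(1+x) = x - x^2/2 + O(|x|^3)$ for $|x| \le 1/2$ and~\eqref{e:small}. This gives
\[ -\log 2 \le \lambda\sum_p \sigma_pX_p(\theta) - \frac{\lambda^2}{2}V(\theta) + O\bigl(\lambda^3N^{-1/6}V(\theta)\bigr). \]
Dividing by $\lambda$ and recalling the definition of $G$, we find that
\[ B(\theta) + \sum_p \sigma_pX_p(\theta) \ge \frac{\lambda v}{2} - 3 = \Bigl(\sqrt{\tfrac{3}{40}\log\tfrac32} + o(1)\Bigr)\sqrt{\rho L}, \]
by~\eqref{e:v}. Since $\frac{3}{40}\log\frac32 > \frac{3}{100} > \frac1{36}$, this proves~\eqref{e:goal}.
\end{proof}

\section{Upper Bound}

\subsection{Bounding the conditional variance}
With $A_p$ as in~\eqref{e:Ap}, let
\[ U = \max_{\theta \in [0,1]} \sum_{\sqrt N < p \le N} |A_p(\theta)|^2. \]

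\begin{proposition}\label{p:var}
In the Steinhaus model, $\E U \ll L^2$.
\end{proposition}

We deduce this from two lemmas, the first of which is deterministic. Put $M = \lfloor\sqrt N\rfloor$. For integers $q \ge 1$ and real $0 < t \le 1$, define
\[ g_q(t) = \sum_{m \le M} \ \sum_{\substack{tm \le h < m \\ q \mid h}} \frac{f(m)\conj{f(m-h)}}{h}. \]

\begin{lemma}\label{l:fourier}
For every realisation of $f$, in either model,
\[ U \ll L + \max_{q \le 2M} \int_0^1 |g_q(t)|\,dt. \]
\end{lemma}

\begin{lemma}\label{l:meansquare}
In the Steinhaus model, $\sum_{q \ge 1} \E|g_q(t)|^2 \ll L^4/t$ for $0 < t \le 1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:var}, given the lemmas]
Bound each $|g_q(t)|$ in Lemma~\ref{l:fourier} by $(\sum_q |g_q(t)|^2)^{1/2}$. Cauchy--Schwarz and Lemma~\ref{l:meansquare} then give
\[ \E U \ll L + \int_0^1 \Bigl(\sum_{q \ge 1} \E|g_q(t)|^2\Bigr)^{1/2}dt \ll L + L^2\int_0^1 \frac{dt}{\sqrt t} \ll L^2. \qedhere \]
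\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:fourier}]
If $p > \sqrt N$ and $m \le N/p$, then $m \le M$. So, by positivity,
\[ \sum_{\sqrt N < p \le N} |A_p(\theta)|^2 \le \frac1N \sum_{n \le N} \Bigl|\sum_{m \le \min(M, N/n)} f(m)\e(mn\theta)\Bigr|^2. \]
Expand the square. The diagonal terms contribute at most $\sum_{m \le M} 1/m \ll L$, and the others contribute $2\Re W(\theta)$, where
\[ W(\theta) = \frac1N \sum_{1 \le h < m \le M} f(m)\conj{f(m-h)} \sum_{n \le N/m} \e(hn\theta). \]
By Dirichlet's approximation theorem, $\theta = a/q + \beta$ with $(a,q) = 1$, $1 \le q \le 2M$ and $|\beta| \le 1/(2Mq)$. In particular, $|h\beta| \le 1/(2q)$ for every $h$ in the sum.

If $q \nmid h$, then $\|h\theta\| \ge \frac12\|ha/q\|$, so the sum over $n$ has modulus at most $\|ha/q\|^{-1}$ by Exponential Sum Result~\ref{es}. Over any $q$ consecutive values of $h$, these bounds add up to $\sum_{j=1}^{q-1}\|j/q\|^{-1} \ll qL$. The terms with $q \nmid h$ therefore contribute
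\[ \ll \frac MN\Bigl(\frac Mq + 1\Bigr)qL \ll L \]
to $W(\theta)$.

If $q \mid h$, then $\e(hn\theta) = \e(hn\beta)$. Exponential Sum Result~\ref{es} and the substitution $x = Nt/h$ give
\[ \sum_{n \le N/m}\e(hn\theta) = \int_0^{N/m}\e(xh\beta)\,dx + O(1) = \frac Nh\int_0^{h/m}\e(N\beta t)\,dt + O(1). \]
These errors contribute $O(M^2/N) = O(1)$ to $W(\theta)$. Exchanging the sum over $h$ and $m$ with the integral, we arrive at
\[ W(\theta) = \int_0^1 g_q(t)\e(N\beta t)\,dt + O(L), \]
and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:meansquare}]
We sum over the common factor of $m$ and $h$ first, as in~\cite[Section~1.4]{ZZ}. Write $m = dr$ and $h = ds$ with $(r,s) = 1$. Since $f$ is completely multiplicative and $|f(d)| = 1$,
\begin{equation}\label{e:g}
g_q(t) = \sum_{\substack{tr \le s < r \le M \\ (r,s) = 1}} c_q(r,s) f(r)\conj{f(r-s)}, \qquad c_q(r,s) = \frac1s\sum_{\substack{d \le M/r \\ q \mid ds}}\frac1d.
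\end{equation}
The condition $q \mid ds$ says that $q/(q,s)$ divides $d$, so $c_q(r,s) \ll L(q,s)/(qs)$. Writing $q = kj$ with $k = (q,s)$, we deduce that
\begin{equation}\label{e:c}
\sum_{q \ge 1} c_q(r,s)^2 \ll \frac{L^2}{s^2}\sum_{k \mid s}\sum_{j \ge 1}\frac1{j^2} \ll \frac{L^2\tau(s)}{s^2}.
\end{equation}
The random variables $f(r)\conj{f(r-s)}$ in~\eqref{e:g} are orthonormal. Indeed, $\E f(n)\conj{f(n')} = \mathbf 1_{n = n'}$, and $r(r'-s') = r'(r-s)$ forces the reduced fractions $s/r$ and $s'/r'$ to coincide. Each $s$ occurs with at most $s/t$ values of $r$, so
\[ \sum_{q \ge 1}\E|g_q(t)|^2 \ll \frac{L^2}{t}\sum_{s \le M}\frac{\tau(s)}{s} \le \frac{L^2}{t}\Bigl(\sum_{k \le M}\frac1k\Bigr)^2 \ll \frac{L^4}{t}. \qedhere \]
\end{proof}

\subsection{Deduction of Theorem~\ref{T:ub}}

\begin{proof}[Proof of Theorem~\ref{T:ub}]
The normalised sum in the theorem is $\sum_{y \le p \le N}A_p$. By Section~\ref{s:signs}, it has the same law as
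\[ T = \sum_{y \le p \le N}\sigma_pA_p. \]
Fix $f$ and $\theta$. Applying Probability Result~\ref{pr} with $u = \sqrt{8L}$ to the real and imaginary parts gives
\[ \tilde\p\bigl(|T(\theta)| > 4\sqrt{UL}\bigr) \le 4N^{-4}. \]
Take a union bound over the points $j/N^2$ with $1 \le j \le N^2$, and use the trivial estimate $|T'| \le 2\pi N^{3/2}$ between them. With probability at least $1 - 4N^{-2}$, we obtain
\[ \max_{\theta \in [0,1]}|T(\theta)| \le 4\sqrt{UL} + 2\pi N^{-1/2}. \]
By Proposition~\ref{p:var} and Markov's inequality, $U \le L^{2+2\varepsilon}$ outside an event of probability $O(L^{-2\varepsilon})$. The theorem follows.
\end{proof}

\begin{remark}\label{r:rad}
The Steinhaus hypothesis entered only through Lemma~\ref{l:meansquare}. For Rademacher $f$, the identity~\eqref{e:g} holds once $d$ is restricted so that $dr(r-s)$ is squarefree. This restriction only decreases $c_q(r,s)$, so~\eqref{e:c} still holds. Now $f(r)f(r-s) = f(n)$ with $n = r(r-s)$. The variables $f(n)$ are orthogonal, and each $n$ arises from at most $\tau(n) \le \tau(r)^2 + \tau(r-s)^2$ pairs. Cauchy--Schwarz and the inequality $1/s \le 1/(tr)$ give
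\[ \sum_{q \ge 1}\E|g_q(t)|^2 \ll \frac{L^2}{t}\sum_{1 \le s < r \le M}\frac{\tau(s)}{s}\Bigl(\frac{\tau(r)^2}{r} + \frac{\tau(r-s)^2}{r-s}\Bigr) \ll \frac{L^8}{t}, \]
since $\sum_{r \le M}\tau(r)^2/r \ll L^4$. Hence $\E U \ll L^4$, and Theorem~\ref{T:ub} holds in the Rademacher model with $5/2$ in place of $3/2$.
\end{remark}

\end{document}
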